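\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Av}{\operatorname{Av}}
\numberwithin{equation}{section}

\title{\textbf{$(2,\calF)$-Avoiding Coloring under Arbitrary Bipartite Exclusions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calF$ be a family of connected bipartite graphs whose smallest member has $m\ge3$ edges, and let $\chi_{2,\calF}(G)$ be the least number of colors in a proper coloring of $G$ with no bichromatic member of $\calF$. Lu, Ying and Song proved that $F$-free graphs of maximum degree $\Delta$ satisfy $\chi_{2,\calF}(G)=O((\Delta^m/\log\Delta)^{1/(m-1)})$ if the bipartite graph $F$ becomes a forest after at most $m-2$ vertices are deleted from one side. They conjectured that the threshold $m-2$ is sharp.

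We prove that, unless $K_{1,m}\in\calF$, the bound holds for \emph{every} bipartite graph $F$. Its order is best possible, and the conjecture fails for every such family. When $K_{1,m}\in\calF$, we find a sharp threshold in a different parameter. The bound holds whenever all degrees on one side of $F$ are at most $m-1$, and it can fail when they equal $m$.

The main proof samples color classes from a distribution that evolves as a martingale. The threshold example is a random algebraic construction.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

Graphs are finite and simple, and logarithms are natural. A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. For a vertex set $S$, we write $N(S)$ for the set of its common neighbors, and $\Gamma(S)$ for the set of vertices that lie in $S$ or have a neighbor in $S$.

Throughout, $\calF$ is a nonempty family of connected bipartite graphs and $m$ is the least number of edges in a member of $\calF$. We assume $m\ge3$; the case $m=2$ is the coloring of graph squares. A proper vertex coloring is \emph{$(2,\calF)$-avoiding} if no copy of a member of $\calF$ receives only two colors. The least number of colors in such a coloring of $G$ is $\chi_{2,\calF}(G)$, and $\chi_{2,\calF}(\Delta,F)$ is its maximum over $F$-free graphs of maximum degree at most $\Delta$. Star, acyclic and $\beta$-frugal colorings correspond to $\{P_4\}$, the even cycles, and $\{K_{1,\beta+1}\}$. We put
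\[
\Phi_m(\Delta)=\Bigl(\frac{\Delta^m}{\log\Delta}\Bigr)^{\frac1{m-1}}.
\]

For a connected bipartite graph $F$, let $k(F)$ be the least number of vertices, all in one bipartition class, whose deletion leaves a forest. Let $d(F)$ be the least $d$ such that all degrees in one class are at most $d$.

\subsection{Background and Main Results}

Johansson~\cite{Joh} showed that excluding a triangle lowers the chromatic number of graphs of maximum degree $\Delta$ to $O(\Delta/\log\Delta)$. Alon, Krivelevich and Sudakov~\cite{AKS99} conjectured the same for every excluded subgraph, and a recent preprint~\cite{OAI} proves this.

For avoiding colorings, a logarithmic factor separates the general upper and lower bounds. The gap appears for acyclic coloring in~\cite{AMR} and for star coloring in~\cite{FRR}. Aravind and Subramanian established it for all families.

\begin{theorem}[\cite{AS11,AS13}]\label{thm:AS}
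The maximum of $\chi_{2,\calF}(G)$ over graphs of maximum degree $\Delta$ is $O(\Delta^{m/(m-1)})$ and $\Omega(\Phi_m(\Delta))$.
\end{theorem}

For $\calF=\{K_{1,m}\}$ the upper bound is the truth~\cite{HMR}. Chuet~\cite{Chu} proved that in this case excluding $K_{m-1,t}$ or an even cycle lowers it to $O(\Phi_m(\Delta))$, while excluding $K_{4^m,4^m}$ does not. His Problem~A asks which bipartite exclusions lower the order. Lu, Ying and Song extended his positive results to all families.

\begin{theorem}[\cite{LYS}]\label{thm:LYS}
If $F$ is a connected bipartite graph with $k(F)\le m-2$, then $\chi_{2,\calF}(\Delta,F)=O(\Phi_m(\Delta))$.
\end{theorem}

\begin{conjecture}[{\cite[Conjecture~5.1]{LYS}}]\label{conj:LYS}
For every $\calF$ there is a connected bipartite graph $F$ with $k(F)\le m-1$ and $\chi_{2,\calF}(\Delta,F)=\Omega(\Delta^{m/(m-1)})$.
\end{conjecture}

Our main result removes the condition on $F$ from \textbf{Theorem~\ref{thm:LYS}} for every family that does not contain $K_{1,m}$. By Chuet's example, it cannot be removed for any other family.

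\begin{theorem}\label{thm:main}
Suppose that $K_{1,m}\notin\calF$. For every bipartite graph $F$ there are $C=C(m,F)$ and $\Delta_0$ such that $\chi_{2,\calF}(\Delta,F)\le C\,\Phi_m(\Delta)$ for all $\Delta\ge\Delta_0$. The same bound, with $C=C(m)$, holds for all bipartite graphs of maximum degree at most $\Delta$.
\end{theorem}

Thus \textbf{Conjecture~\ref{conj:LYS}} is false for all these families. The random graphs behind \textbf{Theorem~\ref{thm:AS}} show that the order is best possible.

\begin{theorem}\label{thm:random}
For every $\calF$, we have $\chi_{2,\calF}(\Delta,K_{2m+1,2m+1})=\Omega(\Phi_m(\Delta))$.
\end{theorem}

Hence, if $K_{1,m}\notin\calF$, then $\chi_{2,\calF}(\Delta,F)=\Theta(\Phi_m(\Delta))$ for every bipartite $F\supseteq K_{2m+1,2m+1}$.

For the remaining families, the parameter $d(F)$ has a sharp threshold.

\begin{theorem}\label{thm:star}
If $F$ is a connected bipartite graph with $d(F)\le m-1$, then $\chi_{2,\calF}(\Delta,F)=O(\Phi_m(\Delta))$ for every $\calF$.
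\end{theorem}

\begin{theorem}\label{thm:algebraic}
Suppose that $K_{1,m}\in\calF$. There is a connected bipartite graph $F$ with $d(F)=m$ and $\chi_{2,\calF}(\Delta,F)=\Omega(\Delta^{m/(m-1)})$. If $m=3$, we may also require $k(F)=2$.
\end{theorem}

\textbf{Theorem~\ref{thm:star}} answers Problem~A positively for graphs with arbitrarily large $k(F)$, such as the $1$-subdivisions of complete graphs. It does not contain \textbf{Theorem~\ref{thm:LYS}}, since a tree can have large $d(F)$. Together, our results settle \textbf{Conjecture~\ref{conj:LYS}} for all families with $m=3$ and give the following dichotomy.

\begin{corollary}
Let $d\ge1$. The bound $\chi_{2,\calF}(\Delta,F)=O(\Phi_m(\Delta))$ holds for all connected bipartite $F$ with $d(F)\le d$ if and only if $K_{1,m}\notin\calF$ or $d\le m-1$.
\end{corollary}

The proofs in~\cite{Chu,LYS} forbid sets with many common neighbors from being monochromatic, an idea that goes back to~\cite{AMR}. They then apply a theorem on hypergraphs with small codegrees. In the graphs of \textbf{Theorem~\ref{thm:random}}, every pair of vertices has too many common neighbors for this approach, so \textbf{Theorem~\ref{thm:main}} needs a different one. We use mean-one reweighting, as in Johansson's proof and in the processes of Martinsson and Steiner~\cite{MS} and Martinsson~\cite{Mar}. We apply it to the whole distribution of a future color class, for all possible sparse sets of candidate vertices at once.

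\textbf{Section~\ref{s:aux}} collects the tools. The upper bounds are proved in \textbf{Section~\ref{s:upper}} and the lower bounds in \textbf{Section~\ref{s:lower}}. \textbf{Section~\ref{s:further}} states what we could not prove.

\section{Auxiliary Lemmas}\label{s:aux}

The first lemma follows from the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KST} by cutting the larger set into pieces.

\begin{lemma}\label{lem:KST}
Let $a,a'\ge1$. If $A,A'$ are vertex sets of sizes at most $a,a'$ in a $K_{s,s}$-free graph, then $A\times A'$ contains $O_s(aa'\min\{a,a'\}^{-1/s})$ adjacent pairs.
\end{lemma}

The next lemma is the forbidden-submatching theorem of Delcourt and Postle~\cite[Theorem~1.16]{DP}, applied to a disjoint union of stars with $2D$ edges each.

\begin{lemma}\label{lem:DP}
For all $g\ge2$ and $\vartheta\in(0,1)$ there is $\xi>0$ such that the following holds for all large integers $D$. Let $\mathcal C$ be a hypergraph on $V\times[2D]$, each of whose edges has between $2$ and $g$ elements, with distinct first coordinates. Suppose that
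\begin{enumerate}
\item each element lies in at most $\xi D^{i-1}\log D$ edges of size $i$, and in at most $D^{1-\vartheta}$ edges of size $2$;
\item for $2\le\ell<i$, any $\ell$ elements lie together in at most $D^{i-\ell-\vartheta}$ edges of size $i$.
\end{enumerate}
Then there is a map $\varphi:V\to[2D]$ such that $\{(v,\varphi(v)):v\in V\}$ contains no edge of $\mathcal C$.
\end{lemma}

In the remaining two lemmas, processes are adapted to a finite filtration $(\calG_i)$, and $L$ is a positive integer.

\begin{lemma}\label{lem:chernoff}
If $Z_i\in[0,z]$ and $\Sigma=\sum_i\E[Z_i\mid\calG_{i-1}]$, then with probability at least $1-2e^{-L}$ we have $\Sigma/2-zL\le\sum_iZ_i\le2\Sigma+zL$.
\end{lemma}

\begin{proof}
For $x\in[0,1]$ we have $e^x\le1+2x$ and $e^{-x}\le1-x/2$. Hence $\exp((\sum Z_i-2\Sigma)/z)$ and $\exp((\Sigma/2-\sum Z_i)/z)$ have mean at most one. Apply Markov's inequality.
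\end{proof}

Write $\delta X_i=X_i-X_{i-1}$, and call $\E[\delta X_i\mid\calG_{i-1}]$ the \emph{drift} of $X$ at step $i$. We call $X$ \emph{$M$-tame} if, for all $i$,
\[
|\delta X_i|\le M\qquad\text{and}\qquad \E\Bigl[\sum_{j>i}(\delta X_j)^2\Bigm|\calG_i\Bigr]\le M^2 .
\]
A submartingale with values in $[0,M]$ is $M$-tame, because $\E[(\delta X_j)^2\mid\calG_{j-1}]\le\E[X_j^2-X_{j-1}^2\mid\calG_{j-1}]$. It follows that a product of two martingales with values in $[0,M]$ is $2M^2$-tame.

\begin{lemma}\label{lem:tame}
Let $X=\sum_\gamma\lambda_\gamma X^\gamma$, where each $X^\gamma$ is $M$-tame and the weights $\lambda_\gamma\ge0$ have sum at most one.
\begin{enumerate}
\item[(a)] With probability at least $1-2^{-L}$,
\[
U:=\sum_i\sum_\gamma\lambda_\gamma\E[(\delta X^\gamma_i)^2\mid\calG_{i-1}]\le3LM^2 .
\]
\item[(b)] Suppose that, for each $i$, all $\gamma$ with $\delta X_i^\gamma\ne0$ lie in a $\calG_{i-1}$-measurable set of weight at most $\eta\le1$. Then, with probability at least $1-3\cdot2^{-L}$, at all times $X-X_0$ differs from the accumulated drift by at most $4ML\sqrt\eta$.
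\end{enumerate}
\end{lemma}

\begin{proof}
The partial sums of $U$ grow by at most $M^2$ per step. After any stopping time, their remaining growth has conditional mean at most $M^2$. So once they reach $3jM^2$, they reach $3(j+1)M^2$ with conditional probability at most $1/2$. This proves (a).

In (b) we have $|\delta X_i|\le\eta M$, and the Cauchy--Schwarz inequality gives $(\delta X_i)^2\le\eta\sum_\gamma\lambda_\gamma(\delta X_i^\gamma)^2$. The martingale part of $X$ therefore has increments at most $2\eta M$ in absolute value and total conditional variance at most $\eta U$. By Freedman's inequality~\cite{Fre}, the probability that it ever deviates by $x=4ML\sqrt\eta$ while $U\le3LM^2$ is at most
\[
2\exp\Bigl(-\frac{x^2}{6\eta LM^2+4\eta Mx/3}\Bigr)\le2e^{-L}.\qedhere
\]
\end{proof}

\section{Upper Bounds}\label{s:upper}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\mathcal B$ consist of the connected bipartite graphs with $m$ edges other than $K_{1,m}$. Each of them has maximum degree at most $m-1$, and each of its classes has between $2$ and $m-1$ vertices. A member of $\calF$ is either a star with more than $m$ edges, or contains $P_4$ and hence a member of $\mathcal B$. It thus suffices to avoid $\mathcal B\cup\{K_{1,m+1}\}$.

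Choose $s\ge2$ with $F\subseteq K_{s,s}$; if $G$ is assumed bipartite instead, put $s=2$. Let $\xi=\xi(m,s)>0$ be a small constant, to be fixed in~\eqref{eq:load}, and let $\Delta$ be large. Constants in $O(\cdot)$ depend only on $m$ and $s$. Put
\[
\Lambda=\xi\log\Delta,\qquad \theta=(\Lambda/\Delta)^{\frac1{m-1}},\qquad p=\theta/\Delta .
\]
Then $\theta^m=\Lambda p$, $\theta\le\Delta^{-1/m}$, and $1/p=\xi^{-1/(m-1)}\Phi_m(\Delta)$. We shall use at most $41/p$ colors. The other parameters are
\begin{gather*}
r=\Delta^{\frac1{20m^2s}},\qquad K=r^{\frac1{2m+2}},\qquad B=\lceil\log^2\Delta\rceil,\qquad L=B^3,\\
\rho=rp,\qquad \eta=\theta^{1/3},\qquad \bar\pi=4KL/r,\qquad M=(4KL)^m .
\end{gather*}
All error terms below are controlled by the relations
\begin{equation}\label{eq:small}
\Lambda,L,M\le r,\qquad r^{3m}\theta^{\frac1{6s}}=o(1),\qquad \bar\pi M^2L=o(1).
\end{equation}

\paragraph{Forbidden sets and conflicts.}
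For $1\le j\le m-1$, put $\alpha_j=100m\theta^j/p$. Then $\alpha_1\ge\Delta$ and $\alpha_j\ge1/\theta$. A set is \emph{forbidden} if it is an edge, or if it has size $j\in[2,m-1]$ and more than $\alpha_j$ common neighbors. A vertex lies in at most $\Delta^j/\alpha_j=p^{1-j}/(100m)$ sets of the second kind of size $j$. Hence, for every vertex $v$,
\begin{equation}\label{eq:forb}
\sum_{T\ni v,\ T\text{ forbidden}}p^{|T|-1}\le\frac1{50}.
\end{equation}

Consider the ordered pairs $(S,T)$ such that $S$ and $T$ are the two classes of a copy in $G$ of a member of $\mathcal B$, and neither contains a forbidden set. Such a pair is a \emph{conflict} if no other such pair $(S',T')$ has $S'\subseteq S$ and $T'\subseteq T$. If $(S,T)$ is a conflict, so is $(T,S)$. The \emph{weight} of a conflict is $w(S,T)=p^{|S|+|T|-2}$.

Let $\tau(S,T)$ be the sum of $p^{|S'|}$ over all sets $S'$ that form a conflict both with a subset of $S$ and with a subset of $T$.

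\begin{claim}\label{cl:count}
Let $v\ne x$ be vertices. The following hold, with all sums taken over conflicts $(S,T)$.
\begin{enumerate}
\item[(a)] $\sum_{v\in T}w(S,T)=O(\Lambda)$.
\item[(b)] $\sum_{v\in T,\ x\in S\cup T}w(S,T)=O(\Lambda/\Delta)$ and $\sum_{v,x\in T}w(S,T)=O(\Lambda\theta/\Delta)$.
\item[(c)] For fixed $T$, we have $\sum_Sp^{|S|}=O(\Lambda p)$.
\item[(d)] $\sum_{v\in T}w(S,T)\tau(S,T)=O(\Lambda^2p\,\theta^{1/s})$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $H\in\mathcal B$ with $h$ vertices, and a root to be mapped to $v$. Order $V(H)$, starting at the root, so that every other vertex has an earlier neighbor. A vertex with $j$ earlier neighbors has at most $\alpha_j$ possible images, since those neighbors are mapped into one of $S,T$. The numbers $j$ sum to $m$. So there are $O(\theta^mp^{1-h})=O(\Lambda p^{2-h})$ embeddings, which proves (a).

For (b), begin the order with a shortest path from the root to the preimage of $x$, say of length $\ell$. This path contributed the factor $\alpha_1^\ell$ above, and it now has at most $\Delta^{\ell-1}$ images. If $x\in T$, then the vertex two steps before $x$ also lies in $T$, so the path has at most $\Delta^{\ell-2}\alpha_2=O(\Delta^{\ell-1}\theta)$ images.

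In (c), a vertex of $S$ that has degree $j$ in $H$ has at most $\alpha_j$ possible images. This gives $O(\theta^mp^{-|S|})$ sets $S$ of each size.

If $G$ is bipartite, then $\tau=0$, because no vertex has neighbors in both $S$ and $T$. Suppose then that $G$ is $K_{s,s}$-free. In (d), fix the preimages in $H$ of the two subsets $S_0\subseteq S$ and $T_0\subseteq T$ with which $S'$ conflicts. Let $y$ be the last vertex of $S_0\cup T_0$ to be embedded, and let $A$ be the one of $S_0,T_0$ that does not contain $y$. Then $A$ is embedded before $y$. We choose $S'$ from $A$ as in (c), at the same time as $y$. Some vertex $u\in S'$ is adjacent to $y$. The vertices $u$ and $y$ range over known sets of sizes at most $\alpha_j$ and $\alpha_{j'}$, for some $j$ and $j'$. By \textbf{Lemma~\ref{lem:KST}}, the pair $(u,y)$ has only $O(\alpha_j\alpha_{j'}\theta^{1/s})$ choices. So the product of the bounds in (a) and (c) improves by a factor $O(\theta^{1/s})$.
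\end{proof}

Part (d) is the only place where the hypothesis on $G$ is used.

For $x\ne y$, let $\sigma(x,y)$ be the total weight of the conflicts with $x,y\in T$. Partition $V(G)$ into $B$ \emph{layers} so as to minimize the sum of $\sigma$ over pairs that lie in a common layer. By minimality and \textbf{Claim~\ref{cl:count}}(a), the sum of $\sigma(v,y)$ over all $y$ in the layer of $v$ is $O(\Lambda/B)$.

Order $V(G)$ layer by layer. Call $T$ \emph{tied} if its two largest vertices lie in the same layer. Put $\omega(T)=1$ if $T$ is tied, and $\omega(T)=1/\log K$ otherwise. Let $\calK_v$ be the set of conflicts with $\max T=v$. Since $\log K$ is a fixed multiple of $\log\Delta$, we can choose $\xi$ so that, for every $v$,
\begin{equation}\label{eq:load}
\sum_{(S,T)\in\calK_v}\omega(T)w(S,T)=O\Bigl(\frac{\Lambda}{\log K}+\frac\Lambda B\Bigr)\le\frac1{2000}.
\end{equation}

\paragraph{The procedure.}
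There are $q=B\lceil40/(pB)\rceil$ colors, split into $B$ consecutive \emph{batches} of equal size. We maintain a number $Y_x$ for each vertex $x$, and a number $W_x^{R,J}$ for all $R\subseteq V(G)$, $x\in R$ and $J\subseteq R$. Initially all of them equal $1$. At all times
\[
Y_x\in\{0\}\cup[1,2L],\qquad W_x^{R,J}\in\{0\}\cup[1,2K],
\]
and $W_x^{R,J}$ depends on $J$ only through the layers before that of $x$. Put $a_x^{R,J}=Y_xW_x^{R,J}/r$, so that $a_x^{R,J}\le\bar\pi$. Then
\[
\mu^R(J)=\prod_{x\in J}a_x^{R,J}\prod_{x\in R\setminus J}\bigl(1-a_x^{R,J}\bigr)
\]
is a probability distribution on the subsets of $R$, which can be sampled one vertex at a time.

The colors $c=1,\dots,q$ are treated in turn. We first draw a set $R_c$ that contains each vertex independently with probability $\rho$. We then build $J_c\subseteq R_c$ by going through the vertices $u\in R_c$ in increasing order. At \emph{step} $(c,u)$, we put $u$ into $J_c$ with probability $\pi=a_u^{R_c,J_c}$, computed from the numbers \emph{at the start of the current batch}. We use the following terms.
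\begin{itemize}
\item Let $Z_u$ be the set of neighbors of $u$ that have another neighbor in $R_c$. The vertex $u\in R_c$ is \emph{active} if $|Z_u|\le\theta^{1/2}\Delta$ and no neighbor of $u$ has more than $m$ neighbors in $R_c$. Let $R_c^*$ be the set of active vertices, and put $J_c^*=J_c\cap R_c^*$. Every neighborhood contains at most $m$ vertices of $R_c^*$.
\item Step $(c,u)$ \emph{threatens} $T$ if $u$ is active and there is a conflict $(S,T)$ with $\max S=u$ and $S\setminus\{u\}\subseteq J_c^*$. If $u$ then joins $J_c$, the set $T$ becomes \emph{blocked}.
\item The vertex $u$ is \emph{eligible} if it is active and no set $T\subseteq J_c\cup\{u\}$ with $\max T=u$ is forbidden or was blocked during an earlier color. An eligible vertex that joins $J_c$ is \emph{kept}.
\end{itemize}
Put $\zeta=0$ if $u$ joins $J_c$, and $\zeta=1/(1-\pi)$ otherwise. Thus $\zeta$ has conditional mean one. The step ends with two updates of the current numbers.
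\begin{enumerate}
\item[(U1)] If $u$ is eligible and $Y_u<L$, multiply $Y_u$ by $\zeta$.
\item[(U2)] Suppose that $R$ does not contain $u$ and contains exactly one threatened set $T$, and that $T$ is not tied. Let $x=\max T$. For every such $R$ and every $J\supseteq T\setminus\{x\}$ with $W_x^{R,J}\le K$, multiply $W_x^{R,J}$ by $\zeta$.
\end{enumerate}
These updates preserve the properties stated above. Informally, (U1) favors the vertices that are still uncolored, and (U2) steers future colors away from blocked sets.

Suppose that every vertex is kept at least once, and give each vertex the first color in which it is kept. No color class contains a forbidden set, so the coloring is proper. Color classes consist of active vertices, so no $K_{1,m+1}$ is bichromatic. A bichromatic member of $\mathcal B$ would contain a conflict $(S,T)$ in which $S$ has an earlier color than $T$. Then $T$ was blocked, and $\max T$ was not eligible, a contradiction. So the coloring is as required.

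We may generate the procedure from independent random variables attached to the pairs $(x,c)$. Forbidden sets and conflicts have diameter at most $m$ in $G$. Hence $W_x^{R,J}$ depends on $R$ and $J$ only within distance $2m$ of $x$, and it changes only at steps within distance $m$ of $x$. Within a batch, the choice at $u$ depends on other choices only through earlier layers, within distance $m$. Once the choices are made, activity, threats, eligibility and updates are determined within bounded distance. So each batch increases the range of dependence by $O(B)$.

The event that $v$ is never kept is therefore determined within distance $O(B^2)$ of $v$. It is mutually independent of all but $\Delta^{O(B^2)}=e^{o(L)}$ of the other such events. By the Lov\'asz Local Lemma, it remains to prove that
\begin{equation}\label{eq:goal}
\mathbb P(v\text{ is never kept})=O(B\,2^{-L})\qquad\text{for every }v .
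\end{equation}
Fix $v$. From now on, \emph{whp} means with probability $1-O(B\,2^{-L})$.

\paragraph{The martingales.}
Our filtration reveals $R_c$ at the beginning of color $c$, and then the outcomes of its steps one at a time. For $R\ni v$ and $J\subseteq\{x\in R:x<v\}$, put
\[
\nu^R(J)=W_v^{R,J}\prod_{x\in J}a_x^{R,J}\prod_{x\in R\setminus J,\ x<v}\bigl(1-a_x^{R,J}\bigr).
\]
Note that $\sum_J\nu^R(J)\le2K$.

For fixed $R$, step $(c,u)$ changes $a_x^{R,J}$ or $W_x^{R,J}$ for at most one vertex $x\in R$, and this vertex is known before the step. It is $u$ if $u\in R$, and otherwise it is the vertex in (U2). Consequently the new values of $\mu^R(J)$ and $\nu^R(J)$ are affine in $\zeta$, and \emph{both are martingales}. They can change only if $R$ contains $u$ or a threatened set. Moreover, $\nu^R$ does not change when $u=v$.

Let $\Av_A$ denote the average over a set $R$ that contains $A$ and contains each other vertex independently with probability $\rho$. This is a fixed weighted sum, unrelated to the randomness of the procedure. For $(S,T)\in\calK_v$, define
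\[
f_S^R=r^{|S|}\sum_{J\supseteq S}\mu^R(J),\qquad
g_T^R=r^{|T|-1}\sum_{J\supseteq T\setminus\{v\}}\nu^R(J),\qquad
f_S=\Av_Sf_S^R,\qquad g_T=\Av_Tg_T^R .
\]
These are martingales with initial value $1$ and values in $[0,M]$. Let $f_S^b$ denote $f_S$ stopped at the start of batch $b$. For a color $c$ in batch $b$,
\begin{equation}\label{eq:marg}
\mathbb P(S\subseteq J_c\mid\text{earlier colors})=p^{|S|}f_S^b .
\end{equation}

Step $(c,u)$ \emph{touches} a set $A$ if $u$ is active and either $u\in A\setminus\{v\}$ or the step threatens a subset of $A$.

\begin{claim}\label{cl:step}
The following hold at every step $(c,u)$.
\begin{enumerate}
\item[(a)] Let $|A|\le m$ and $u\notin A$. Under $\Av_A$, the probability that $R$ contains $u$, or a threatened set not contained in $A$, is at most $\eta/3$.
\item[(b)] The conflicts $(S,T)\in\calK_v$ for which $S$ or $T$ is touched have total weight at most $\eta/3$.
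\item[(c)] The sum of $p^{|T|-1}$ over all $(S,T)\in\calK_v$ with $S\subseteq R_c^*$ is $O(\theta)$.
\end{enumerate}
\end{claim}

\begin{proof}
Embed a conflict $(S',T')$ with $u\in S'\subseteq R_c^*$ in a connected order, starting at $u$. Each further vertex of $S'$, and each vertex of $T'\cap A$, has at most $m$ choices. Every other vertex has at most $\Delta$ choices. So there are $O(\Delta^j)$ threatened sets $T'$ with $|T'\setminus A|=j$, and the probability in (a) is $O(\Delta\rho)=O(r\theta)$. The same count, started at $v$, gives (c).

We use \textbf{Claim~\ref{cl:count}}(b) to prove (b). Conflicts that contain a vertex of $(\{u\}\cup Z_u)\setminus\{v\}$ have total weight $O(\Lambda\theta^{1/2})$. Any other touched conflict $(S,T)$ contains a threatened set $T'$, arising from some conflict $(S',T')$. Since $|S'|\ge2$ and the conflict is connected, $T'$ meets $Z_u$. Hence $v\in T'$, and so $T'\subseteq T$. Since $|T'|\ge2$, some vertex $x\in T'\setminus\{v\}$ is adjacent to a vertex of $R_c^*\cap N(v)$. There are at most $m\Delta$ such vertices $x$, so these conflicts have total weight $O(\Lambda\theta)$.
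\end{proof}

Suppose that a step does not touch $S$. By part (a), it can change $f_S^R$ only for a family of sets $R$ of measure at most $\eta/3$. The Cauchy--Schwarz inequality then gives the first of the following bounds, and the second follows in the same way:
\begin{equation}\label{eq:far}
\begin{aligned}
(\delta f_S)^2&\le\eta\Av_S(\delta f_S^R)^2&&\text{if $S$ is not touched},\\
(\delta g_T)^2&\le\eta\Av_T(\delta g_T^R)^2&&\text{if $T$ is not touched}.
\end{aligned}
\end{equation}
Similarly, under $\Av_{\{v\}}$, every step changes $\nu^R$ only on a predictable family of measure at most $\eta$.

\begin{claim}\label{cl:Q}
Whp, for every batch $b$ and at all times,
\[
Q^b:=\sum_{(S,T)\in\calK_v}\omega(T)w(S,T)f_S^b\,g_T\le\frac1{1000}.
\]
\end{claim}

\begin{proof}
Expanding the two averages expresses $Q^b$ as a weighted sum of $2M^2$-tame processes, of total weight at most $1/2000$. By \textbf{Claim~\ref{cl:step}}(a) and (b), each step changes processes of total weight at most $\eta$. By \textbf{Lemma~\ref{lem:tame}}(b), whp $Q^b$ never exceeds $1/2000+o(1)$ plus its accumulated drift. The drift of $f_S^bg_T$ at a step is the conditional mean of $\delta f_S^b\,\delta g_T$.

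If the step fails to touch one of $S$ and $T$, then~\eqref{eq:far} gives
\[
|\delta f_S^b\,\delta g_T|\le\sqrt\eta\,\bigl(\Av_S(\delta f_S^R)^2+\Av_T(\delta g_T^R)^2\bigr).
\]
By \textbf{Lemma~\ref{lem:tame}}(a), these terms contribute at most $6LM^2\sqrt\eta=o(1)$ in total, whp.

If the step touches both sets, the drift is at most $\bar\pi M^2$, because the step has two outcomes and one of them has probability at most $\bar\pi$. Let $X_c$ be the sum over $\calK_v$ of $\omega(T)w(S,T)$ times the number of steps of color $c$ that touch both $S$ and $T$. A step touching $S$ takes place at an active vertex of $\Gamma(S)$. There are $O(1)$ such vertices, so $X_c=O(1)$.

If some step of color $c$ touches both $S$ and $T$, then $R_c$ contains one of the following.
\begin{itemize}
\item A vertex of $S\cup T$ and a further vertex of $\Gamma(S\cup T)$. This has probability $O(pr^2\theta)$.
\item A set that conflicts with a subset of $S$ or of $T$, and a further vertex of $\Gamma(S\cup T)$. By \textbf{Claim~\ref{cl:count}}(c), this has probability $O(pr^{m+1}\Lambda\theta)$.
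\item A set counted in $\tau(S,T)$. This has probability at most $r^m\tau(S,T)$.
\end{itemize}
Indeed, if the step's vertex lies in $S\cup T$, we are in the first case. Otherwise the step threatens subsets of both $S$ and $T$ through conflicts $(S_1,\cdot)$ and $(S_2,\cdot)$. We are then in the second case if $S_1\ne S_2$, and in the third if $S_1=S_2$.

By \textbf{Claim~\ref{cl:count}}(a) and (d), the mean of $X_c$ given the earlier colors is $O(pr^{m+1}\Lambda^2\theta^{1/s})=o(p)$. So \textbf{Lemma~\ref{lem:chernoff}} gives $\sum_cX_c=O(L)$ whp. The resulting drift is $O(\bar\pi M^2L)=o(1)$.
\end{proof}

Let $y_b$ be the value of $Y_v$ at the start of batch $b$.

\begin{claim}\label{cl:keep}
Whp, for every batch $b$ and every color $c$ in it, the probability that $v$ is kept in color $c$, given the earlier colors, is at least $py_b/2$.
\end{claim}

\begin{proof}
This probability equals
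\begin{equation}\label{eq:keep}
py_b\,\Av_{\{v\}}\sum_J\nu^R(J)\,\mathbf 1[\text{$v$ is eligible when $R_c=R$ and $\{x\in J_c:x<v\}=J$}],
\end{equation}
where $\nu^R$ is taken at the start of the batch. We treat the ways of being ineligible in three parts.

\emph{Activity and forbidden sets.} Replace the indicator in~\eqref{eq:keep} by the indicator that $v$ is active and $J\cup\{v\}$ contains no forbidden set through $v$. The resulting average, viewed as a function of time, is a martingale. Initially $J$ contains each vertex $x<v$ independently with probability $p$. The probability that $v$ is inactive is at most $\Delta(r\theta)^m+r\theta^{1/2}=o(1)$. So by~\eqref{eq:forb}, the initial value is at least $0.98-o(1)$. By \textbf{Lemma~\ref{lem:tame}}(b), whp the average always stays above $0.9$.

\emph{Sets blocked in earlier batches.} Put $\phi(R,J)=1$ if $J\cup\{v\}$ contains a blocked set whose largest vertex is $v$. Otherwise $W_v^{R,J}\ge1$, and we put $\phi(R,J)=\min\{1,\log W_v^{R,J}/\log K\}$. Since $\phi$ never decreases, $P^R=\sum_J\nu^R(J)\phi(R,J)$ is a submartingale with values in $[0,2K]$ and initial value $0$. We show that $P=\Av_{\{v\}}P^R$ stays below $0.2$ whp.

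At a step $(c,u)$, the drift of $P^R$ is the conditional mean of $\sum_J\nu^R(J)\,\delta\phi(R,J)$, where $\nu^R$ takes its new value. Only sets $J$ for which $J\cup\{v\}$ contains a threatened set $T$ with $\max T=v$ contribute. Fix such a $T$ and a set $R\supseteq T$. There are three cases.
\begin{itemize}
\item If $R$ contains $u$ or another threatened set, then $\phi$ changes only when $u$ joins $J_c$. The drift of $P^R$ is at most $2K\pi$.
\item Otherwise, if $T$ is tied, then $\nu^R$ does not change, and $J$ contributes at most $\pi\nu^R(J)$.
\item Otherwise (U2) applies. If $W_v^{R,J}>K$, then $\phi$ is already $1$. If not, then either $\nu^R(J)$ becomes zero, or $\phi$ rises by at most $2\pi/\log K$. So $J$ contributes at most $2\pi\nu^R(J)/\log K$.
\end{itemize}
Let $\epsilon_T$ be the measure of the first case under $\Av_T$. The drift of $P$ at this step is at most
\begin{equation}\label{eq:drift}
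\pi\sum_{(S,T)}p^{|T|-1}\bigl(2\omega(T)g_T+2Kr^m\epsilon_T\bigr),
\end{equation}
where the sum runs over the conflicts of $\calK_v$ through which the step threatens. Let $D_c$ be the sum of~\eqref{eq:drift} over the steps of color $c$. By \textbf{Claim~\ref{cl:step}}(c), $D_c=O(r^{m+1}\theta)$.

Now condition on the colors before $c$, and let $c$ lie in batch $b$. A conflict $(S,T)$ can contribute to $D_c$ only at step $(c,\max S)$. Its expected contribution is at most
\begin{equation}\label{eq:contrib}
p^{|T|-1}\,\E\bigl[\mathbf 1[S\subseteq J_c]\,(2\omega(T)g_T'+2Kr^m\epsilon_T)\bigr],
\end{equation}
where $g_T'$ is the value of $g_T$ just before that step. Let $g_T^0$ be its value at the start of color $c$.

Given $S\subseteq R_c$, we have $R_c\cap\Gamma(T)=S$ with probability at least $1-\eta$. Fix such an $R_c$. By the minimality of conflicts, no step of color $c$ before $(c,\max S)$ touches $T$, and this step threatens no proper subset of $T$. Hence $\epsilon_T\le\eta$. Moreover,~\eqref{eq:far} and the orthogonality of martingale increments give $\E(g_T'-g_T^0)^2\le\eta M^2$. Using~\eqref{eq:marg}, we bound~\eqref{eq:contrib} by
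\[
p^{|T|-1}\Bigl(2\omega(T)p^{|S|}f_S^b\,g_T^0+\rho^{|S|}\,O\bigl(M\sqrt\eta+Kr^m\eta\bigr)\Bigr).
\]
Summing over $\calK_v$, we find that the conditional mean of $D_c$ is at most
\[
p\bigl(2Q^b+O(\Lambda r^{2m+1}\sqrt\eta)\bigr)=p\bigl(2Q^b+o(1)\bigr),
\]
with $Q^b$ evaluated at the start of color $c$. Since $qp\le41$, \textbf{Claim~\ref{cl:Q}} and \textbf{Lemma~\ref{lem:chernoff}} give $\sum_cD_c\le0.17$ whp. Under $\Av_{\{v\}}$, each step changes $P^R$ only on a predictable family of measure at most $\eta$. So \textbf{Lemma~\ref{lem:tame}}(b) shows that whp $P\le0.2$ at all times.

\emph{Sets blocked in the current batch.} A color $c'<c$ of batch $b$ lowers the average in~\eqref{eq:keep} by at most
\[
\sum_{(S,T)\in\calK_v,\ S\subseteq J_{c'}^*}p^{|T|-1}g_T,
\]
with $g_T$ evaluated at the start of the batch. By \textbf{Claim~\ref{cl:step}}(c), this is $O(M\theta)$. By~\eqref{eq:marg}, its conditional mean is at most $pQ^b\log K$, with $Q^b$ evaluated at the start of the batch. By \textbf{Claim~\ref{cl:Q}} and \textbf{Lemma~\ref{lem:chernoff}}, whp the total over the batch is $O(\log K/B+M\theta L)=o(1)$.

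Thus the average in~\eqref{eq:keep} is at least $0.9-0.2-o(1)\ge1/2$.
\end{proof}

We can now prove~\eqref{eq:goal}. Let $\pi_c$ be the probability $\pi$ used at step $(c,v)$ if $v\in R_c$ and $v$ is eligible, and put $\pi_c=0$ otherwise. The mean of $\pi_c$, given the earlier colors, is the probability bounded in \textbf{Claim~\ref{cl:keep}}. Each batch has at least $40/(pB)$ colors. So by \textbf{Lemma~\ref{lem:chernoff}}, whp every batch $b$ with $y_b\ge1$ satisfies
\[
\sum_{c\text{ in batch }b}\pi_c\ge\frac{10y_b}B-\bar\pi L\ge\frac{9y_b}B .
\]
Suppose that this holds and that $v$ is never kept. By (U1), the sequence $y_b$ is nondecreasing, $y_1=1$, and $y_{b+1}\ge\min\{L,\,y_be^{9y_b/B}\}$. So at most $B/(9\cdot2^i)+1$ batches have $2^i\le y_b<\min\{2^{i+1},L\}$. Hence at most $2B/9+\log_2L+1\le B/2$ batches have $y_b<L$. The remaining batches give $\sum_c\pi_c\ge L$.

On the other hand, the product of $\prod_c(1-\pi_c)^{-1}$ and the indicator that $v$ has not yet been kept is a martingale of mean one. Therefore the probability that $v$ is never kept and $\sum_c\pi_c\ge L$ is at most $e^{-L}$. This proves~\eqref{eq:goal}, and with it \textbf{Theorem~\ref{thm:main}}.\qed

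\subsection{Proof of Theorem~\ref{thm:star}}

We follow the reduction to \textbf{Lemma~\ref{lem:DP}} in~\cite{LYS}, with a different count of the sets that have many common neighbors. The count rests on the embedding argument of F\"uredi~\cite{Fur} and of Alon, Krivelevich and Sudakov~\cite{AKS03}.

Let $G$ be $F$-free with maximum degree at most $\Delta$, where $\Delta$ is large. Put
\[
t=\Delta^{\frac1{m-1}},\qquad\varepsilon=\frac1{4m},\qquad\beta_1=\Delta,\qquad\beta_j=t^{m-j-\varepsilon}\quad(2\le j\le m-1).
\]
A set of size $j\in[2,m-1]$ is \emph{heavy} if it has more than $\beta_j$ common neighbors. A set is \emph{light} if it has no heavy subset.

\begin{claim}\label{cl:heavy}
For $1\le\ell<j\le m-1$, every $\ell$-set lies in $O(t^{m(j-\ell)-1/2})$ minimal heavy $j$-sets.
\end{claim}

\begin{proof}
Put $h=|V(F)|+m$. Call an $(m-1)$-set \emph{poor} if it has fewer than $2h$ common neighbors. Every $h$-set contains a poor set. Otherwise we could place one class of $F$ in the $h$-set and embed the vertices of the other class, which have degree at most $m-1$, greedily. By averaging, in every set of size at least $h$, at least a proportion $1/\binom h{m-1}$ of the $(m-1)$-subsets are poor.

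Let $U$ be a light $(j-1)$-set, and put $A=N(U)$. Then $|A|\le\beta_{j-1}\le t^{1+\varepsilon}\beta_j$. Let $X$ be the set of vertices with more than $\beta_j$ neighbors in $A$. Counting the poor subsets of $A$ gives $\sum_{x\in X}|N(x)\cap A|^{m-1}=O(|A|^{m-1})$. Hence
\[
\sum_{x\in X}|N(x)\cap A|=O\bigl(|A|\,(|A|/\beta_j)^{m-2}\bigr)=O\bigl(|A|\,\Delta t^{-3/4}\bigr).
\]
So $U$ extends to $O(|N(U)|\Delta t^{-3/4}/\beta_j)$ heavy $j$-sets.

An $\ell$-set $U_0$ that lies in a minimal heavy $j$-set is light. Therefore the sum of $|N(U)|$ over all $(j-1)$-sets $U\supseteq U_0$ is at most $\beta_\ell\Delta^{j-1-\ell}$. The required number is thus $O(\Delta^{j-\ell}t^{-3/4}\beta_\ell/\beta_j)=O(t^{m(j-\ell)-3/4+\varepsilon})$.
\end{proof}

Put $D=\lceil\kappa\Phi_m(\Delta)\rceil$, where $\kappa$ is a large constant. Define $\mathcal C$ on $V(G)\times[2D]$ by including all colorings of the following types as edges:
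\begin{enumerate}
\item a monochromatic edge or minimal heavy set;
\item a monochromatic light $m$-set that has a common neighbor;
\item a copy of a member of $\mathcal B$ with both classes light, properly colored with two colors.
\end{enumerate}
A coloring that contains none of these is proper and has no bichromatic connected subgraph with $m$ edges. It is therefore $(2,\calF)$-avoiding. We check the hypotheses of \textbf{Lemma~\ref{lem:DP}} with $g=m+1$ and $\vartheta=\varepsilon/(2m)$, counting the edges of size $i$ through $\ell$ given elements.

For type~1, \textbf{Claim~\ref{cl:heavy}} gives the bound $O(t^{m(i-\ell)-1/2})$. This is the only type with $i=2$.

For type~2, we have $i=m$. The count is at most $\Delta^m$ if $\ell=1$. It is at most $\beta_\ell\Delta^{m-\ell}=t^{m(m-\ell)-\varepsilon}$ if $\ell\ge2$.

For type~3, we have $4\le i\le m+1$. If the given elements meet both classes, then both colors are known, and the count is $O(\Delta^{i-\ell})$. Otherwise the second color has at most $2D$ choices. Embed the other $i-\ell$ vertices in a connected order. A vertex with $j$ earlier neighbors has at most $\beta_j\le t^{m-j}$ choices, and the numbers $j$ sum to $m$. So the count is $O(Dt^{m(i-\ell-1)})$. If $\ell\ge2$, then $i-\ell<m$, so some $j$ is at least $2$, and we gain a further factor $t^{-\varepsilon}$.

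For $\ell\ge2$, all counts are thus $O(t^{m(i-\ell)-\varepsilon})=o(D^{i-\ell-\vartheta})$. Each element lies in $o(D^{1-\vartheta})$ edges of size $2$. Finally, $t^m\le D(\log\Delta)^{1/(m-1)}/\kappa$, so each element lies in $O(\kappa^{-2}D^{i-1}\log D)$ edges of size $i$. For large $\kappa$, \textbf{Lemma~\ref{lem:DP}} gives the required coloring with $2D$ colors.\qed

\section{Lower Bounds}\label{s:lower}

\subsection{Proof of Theorem~\ref{thm:random}}

This is the standard argument of~\cite{AMR,AS11}, together with a count of bicliques. Let $H\in\calF$ have $m$ edges, and let $G$ be the binomial random graph on $n$ vertices with edge probability $p=(20m^2\log n/n)^{1/m}$.

Any assignment of at most $n/(2m)$ colors has at least $n/(2m)$ disjoint monochromatic $m$-sets. For each two of these sets, fix a possible copy of $H$ with one class in each. If the coloring is $(2,\calF)$-avoiding, then none of these copies is present in $G$. The copies are edge-disjoint, so this has probability at most $\exp(-p^mn^2/(10m^2))=n^{-2n}$. There are at most $n^n$ colorings. Hence $\chi_{2,\calF}(G)>n/(2m)$ with probability $1-o(1)$.

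For $s=2m+1$, the expected number of copies of $K_{s,s}$ is at most $n^{2s}p^{s^2}=o(1)$. Also, $G$ has maximum degree at most $2np$ with probability $1-o(1)$. Taking $n=\lfloor c\,\Phi_m(\Delta)\rfloor$ for a small constant $c>0$ makes $2np\le\Delta$.\qed

\subsection{Proof of Theorem~\ref{thm:algebraic}}

Chuet~\cite{Chu} uses a random bilinear map over $\FF_2$ to force common neighbors. We choose such a map of bounded algebraic degree, so that Bukh's random algebraic method~\cite{Buk} applies.

Let $q$ be a large power of $2$, and put $\ell=m^2+1$. Let $E=\FF_q^m\times\FF_2\subseteq\FF_q^{m+1}$ and $E_0=\FF_q^m\times\{0\}$. For $x\in E$, put
\[
\hat x=\bigl(x_i^{2^e}\bigr)_{1\le i\le m+1,\ 0\le e<\ell}\in\FF_q^{(m+1)\ell}.
\]
The map $x\mapsto\hat x$ is additive. We call vectors of $E$ \emph{independent} if they are linearly independent over $\FF_2$.

If $x^1,\dots,x^n$ are independent and $n\le\ell$, then $\hat x^1,\dots,\hat x^n$ are linearly independent over $\FF_q$. To see this, let $N_j$ be the space of all $\lambda\in\FF_q^n$ with $\sum_a\lambda_a(x_i^a)^{2^e}=0$ for all $i$ and all $e<j$. Taking coordinatewise square roots maps $N_{j+1}$ into $N_j$. If $N_{j+1}=N_j$ with $j\ge1$, then $N_j$ is invariant under this map. Its reduced echelon basis then has entries in $\FF_2$, and independence forces $N_j=0$. As $\dim N_1\le n-1$, it follows that $N_\ell=0$.

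Let $A$ be a uniformly random square matrix of order $(m+1)\ell$ over $\FF_q$. Let $G$ be the bipartite graph on two copies of $E\setminus\{0\}$ in which a left vertex $x$ is adjacent to a right vertex $y$ when $\hat x^{\mathsf T}A\hat y=0$. We claim that, with probability $1-o(1)$, the following hold on both sides:
\begin{enumerate}
\item[(i)] every degree is at most $2^{\ell+1}q^{m-1}$;
\item[(ii)] any $m$ independent vertices have fewer than $T=2^{\ell m+1}$ common neighbors.
\end{enumerate}
By symmetry, it suffices to consider left vertices. The common neighbors of a set of left vertices, together with $0$, form a subgroup of $E$. At least half of this subgroup lies in $E_0$.

For $x\ne0$, the restriction of $y\mapsto\hat x^{\mathsf T}A\hat y$ to $E_0$ is a polynomial of degree less than $2^\ell$. It is nonzero with probability $1-q^{-m\ell}$, and it then has at most $2^\ell q^{m-1}$ zeros. A union bound gives (i).

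Now fix independent $x^1,\dots,x^m$, and let $Z\subseteq E_0$ be the set of common zeros of their polynomials. For independent $y^1,\dots,y^\ell$, the $m\ell$ values $(\hat x^a)^{\mathsf T}A\hat y^b$ are jointly uniform. So the expected number of independent $\ell$-tuples in $Z$ is at most one. By Markov's inequality, $\mathbb P(|Z|\ge q/2)\le(4/q)^\ell$. There are $O(q^{m^2})$ choices of $x^1,\dots,x^m$, so with probability $1-o(1)$ we have $|Z|<q/2$ for all of them.

Over the algebraic closure, the common zeros form an algebraic group. If it were infinite, its identity component would be an absolutely irreducible variety over $\FF_q$ of positive dimension and bounded degree. The Lang--Weil estimate~\cite{LW} would then give $|Z|\ge q/2$. So the group is finite, and B\'ezout's inequality gives $|Z|\le2^{\ell m}$. This proves (ii).

Fix $G$ satisfying (i) and (ii). Define $F$ by taking a set $Y$ of $2^{m-1}$ vertices and adding, for each $m$-subset of $Y$, a set of $T$ new vertices adjacent exactly to that subset. Then $F$ is connected and $d(F)=m$. In a copy of $F$ in $G$, the set $Y$ would consist of $2^{m-1}$ distinct nonzero vectors on one side. Some $m$ of them would be independent, contradicting (ii). So $G$ is $F$-free.

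If $m=3$, write $Y=\{u_1,u_2,w_1,w_2\}$ and use only the subsets $\{u_1,u_2,w_1\}$ and $\{u_1,u_2,w_2\}$. One of these is still mapped to an independent triple. The resulting graph has $d(F)=3$ and $k(F)=2$.

Finally, any $m$ left vertices define an additive map $E\to\FF_q^m$. Since $|E|=2q^m$, its kernel is nonzero, so these vertices have a common neighbor. A $(2,\calF)$-avoiding coloring therefore uses each color at most $m-1$ times on the left, and $\chi_{2,\calF}(G)\ge(2q^m-1)/(m-1)$. Given $\Delta$, take the largest $q$ with $2^{\ell+1}q^{m-1}\le\Delta$.\qed

\section{Further Work}\label{s:further}

\subsection{Families without $K_{1,m}$}

\textbf{Theorem~\ref{thm:main}} covers every bipartite exclusion. It falls short of the following statement, which would close the gap in \textbf{Theorem~\ref{thm:AS}} for all families.

\begin{conjecture}
If $K_{1,m}\notin\calF$, then every graph $G$ of maximum degree $\Delta$ satisfies $\chi_{2,\calF}(G)=O(\Phi_m(\Delta))$.
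\end{conjecture}

We have not been able to prove this. Our argument applies to every graph that satisfies \textbf{Claim~\ref{cl:count}}(d) for some fixed $s$. When many triples of sets conflict pairwise, the updates make $f_S$ and $g_T$ positively correlated, and the proof of \textbf{Claim~\ref{cl:Q}} breaks down.

\subsection{Families containing $K_{1,m}$}

For these families, \textbf{Conjecture~\ref{conj:LYS}} is true when $m=3$, and we leave it open for $m\ge4$. The construction in \textbf{Section~\ref{s:lower}} does not decide those cases, because the three vertices $x,y,x+y$ have as many common neighbors as $x$ and $y$ alone. Chuet's Problem~A, which asks for a classification of individual graphs $F$, also remains open.

\end{document}
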